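\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\ }

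\begin{document}

\title[Critical growth in the gradient with a smooth source]{Uniqueness and multiplicity for $p$-Laplacian problems with critical growth in the gradient and a smooth source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B51, 35A02, 35J92}
\keywords{$p$-Laplacian, critical growth in the gradient, comparison principle, weighted Poincar\'e inequalities, semialgebraic sets}

\begin{abstract}
We study the problem
\[
-\Delta_pu=\lambda c(x)|u|^{p-2}u+\mu(x)|\nabla u|^p+h(x),\qquad u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega),
\]
where $\Omega\subset\R^N$, $p>2$, $c\ge0$ and $\mu$ is merely bounded. For $\lambda\le0$ we prove comparison and uniqueness whenever $c$ and $h$ are smooth enough, with no condition on the sign or the size of $h$ and $\mu$. If $p\ge N$, and so for every $p>2$ in the plane, we find the exact threshold: data of class $C^s$ with $s>(N-1)(p-1)-1$ suffice, while below this value uniqueness fails in every dimension. As an application we obtain two solutions for small $\lambda>0$ when $\mu$ is positive and not constant.
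\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout the paper $p>2$, $N\ge2$ and $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$. We are interested in the problem
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta_pu=\lambda c(x)|u|^{p-2}u+\mu(x)|\nabla u|^p+h(x),\qquad u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega),
\end{equation}
with data satisfying
\begin{equation}\label{A0}\tag{$A_0$}
\left\{\begin{aligned}
&\Omega\subset\R^N\text{ is a bounded Lipschitz domain},\\
&c,h\in L^r(\Omega)\text{ for some }r>\max\{N/p,1\},\quad c\ge0,\quad \mu\in L^\infty(\Omega).
\end{aligned}\right.
\end{equation}

For the Laplacian the picture is known. Following the work of Barles and Murat \cite{BM}, uniqueness for $\lambda\le0$ was proved in \cite{ADJT1}. In \cite{ADJT2} it is the starting point of a continuum of solutions which, when $\mu$ is bounded away from zero, gives two solutions for small $\lambda>0$. De Coster and Fern\'andez \cite{DF} obtained both results for the $p$-Laplacian when $\mu$ is \emph{constant}, using Picone's inequality and the Hopf--Cole transformation. For variable $\mu$ they proved existence results for $\lambda\le0$ and pointed to uniqueness as an open problem.

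The obstacle is that the difference of two solutions $u,v$ solves a linear equation with the weight $(|\nabla u|+|\nabla v|)^{p-2}$, and very little is known about the set where this weight vanishes. Comparison principles for $p>2$ have been proved by Porretta \cite{Po}, Pucci and Serrin \cite{PS}, Leonori, Porretta and Riey \cite{LPR}, and Mohammed and Vitolo \cite{MV}. As far as we know, each of them uses an extra feature of the equation: a strictly monotone zero order term, a source of one sign, a special structure of the gradient term such as convexity, or the absence of critical points. The weighted inequalities of Damascelli and Sciunzi \cite{DS}, and their developments in \cite{MMS,Le}, also require a source of one sign.

We show that none of these features is needed if the source is smooth. Our first result covers the more general equation
\begin{equation}\label{eq}
-\Delta_pu=\lambda c(x)|u|^{p-2}u+H(x,\nabla u)+h(x)\quad\text{in }\Omega,
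\end{equation}
under the assumptions
\begin{equation}\label{A1}\tag{$A_1$}
\left\{\begin{aligned}
&\Omega\subset\R^N\text{ is bounded and open},\quad p-1<q\le p,\\
&H\text{ is a Carath\'eodory function with }H(x,0)=0,\\
&|H(x,\xi)-H(x,\eta)|\le C\,(t^{q-1}+t^{p-1})\,|\xi-\eta|,\quad\text{where }t=|\xi|+|\eta|.
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th1}
Assume \eqref{A1}. Let $\lambda\le0$ and $c\ge0$, and suppose that $\lambda c,h\in C^s_\loc(\Omega)$ for some $s>0$ such that
\begin{equation}\label{S}
\frac{(N-1)(p-1)}{s+1}+\frac{(N-p)^+}{2(N-1)}<q-p+1 .
\end{equation}
If $u,v\in W^{1,p}_\loc(\Omega)\cap C(\overline\Omega)$ are a lower and an upper solution of \eqref{eq} and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{theorem}

For $q=p$, condition \eqref{S} reads $s>s_*$, where
\[
s_*=(N-1)(p-1)-1\quad\text{if }p\ge N,\qquad s_*=\frac{2(N-1)^2(p-1)}{N+p-2}-1\quad\text{if }p<N.
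\]

\begin{cor}\label{cor}
Assume \eqref{A0} and let $\lambda\le0$. If $\lambda c,h\in C^s_\loc(\Omega)$ for some $s>s_*$, in particular if $c$ and $h$ are smooth, then \eqref{P} has at most one solution.
\end{cor}

Theorem \ref{th1} also gives uniqueness for $-\Delta_pu\pm|\nabla u|^q=h$, for every smooth $h$ and every $q\in[p-\frac12,p]$. If $p\ge N$ it does so for every $q\in(p-1,p]$. The next result shows that smoothness is really needed.

\begin{theorem}\label{th2}
Let $\Omega\subset\R^N$ be a bounded domain, let $p-1<q\le p$, and let $s>0$ satisfy
\begin{equation}\label{S'}
\frac{(N-1)(p-1)}{s+1}>q-p+1 .
\end{equation}
Then there are compactly supported functions $h\in C^s(\Omega)$ and $\mu\in C(\Omega)$, with $\mu\ge0$ and $\|\mu\|_\infty$ as small as we wish, such that $-\Delta_pu=\mu(x)|\nabla u|^q+h(x)$ has two solutions in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$.
\end{theorem}

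\begin{remark}
For $p\ge N$ the two theorems give the same threshold. In the plane, for instance, uniqueness for $(P_0)$ holds for all $h\in C^s$ if $s>p-2$, and fails for some $h\in C^s$ if $s<p-2$. By contrast, no smoothness is needed when $\mu$ is constant \cite[Theorem 1.2]{DF}. We do not settle the endpoint. Nor do we find the exact threshold when $2<p<N$; for $q=p$ our two bounds on $s+1$ then differ by the factor $2(N-1)/(N+p-2)<2$.
\end{remark}

Finally, Theorem \ref{th1} lets us remove the restriction that $\mu$ be constant from the main multiplicity result of \cite{DF}, at the price of more regular data. We assume
\begin{equation}\label{A2}\tag{$A_2$}
\left\{\begin{aligned}
&\Omega\subset\R^N\text{ is a bounded domain of class }C^2,\\
&c,h,\mu\in L^\infty(\Omega),\quad c\gneqq0,\quad \mu\ge\mu_1>0,\quad h\in C^s_\loc(\Omega)\text{ for some }s>s_*.
\end{aligned}\right.
\end{equation}

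\begin{theorem}\label{th3}
Assume \eqref{A2}. If $(P_0)$ has a solution, then \eqref{P} has at least two solutions for all sufficiently small $\lambda>0$.
\end{theorem}

We now describe the proofs. Let $W=(u-v-t)^+$, where $u,v$ are solutions and $t$ is close to $\max(u-v)$. The equation bounds the weighted energy of $W$ between any two levels:
\begin{equation}\label{T}
\int_{\{W\in I\}}|\nabla u|^{p-2}|\nabla W|^2\,dx\le F\,|I|\qquad\text{for every interval }I\subset\R .
\end{equation}
Here $F$ is a multiple of $\int(|\nabla u|^{q-1}+|\nabla v|^{q-1})|\nabla W|$, and it bounds the flux through each level set of $W$. Our task is to show that \eqref{T} in turn bounds this integral by a small multiple of $F$.

The weight $|\nabla u|^{p-2}$ satisfies no Poincar\'e inequality in general, since the critical set of $u$ can disconnect the domain. The substitute is a Faber--Krahn inequality, valid for functions whose support is small with respect to a suitable measure. To prove it we replace $h$ by a Taylor polynomial $P$. A Bochner inequality links the points where $|\nabla u|$ is not too small to the regions where $P$ is locally almost constant. These regions may be very thin, but they are semialgebraic, and this bounds the number of their pieces. The counterexample is a chain of tangent balls, so long that the small drift produced by $\mu$ adds up to an infinite amount.

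Several ingredients are borrowed. The use of truncations as in \eqref{T} comes from \cite{B6}. Weighted second order estimates were used to prove Poincar\'e inequalities in \cite{DS}. The exponent $(N-p)/(N-1)$ comes from the refined Kato inequality, as in \cite{AFM}. Combining Taylor expansions with semialgebraic geometry is Yomdin's approach to Sard's theorem \cite{Yo}, and our threshold is reminiscent of Whitney's example \cite{Wh}. The a priori bound behind Theorem \ref{th3} follows the scheme of \cite{NS,DFJ}.

Section \ref{s2} collects known results. Section \ref{s3} contains the local weighted inequalities and Section \ref{s4} the Faber--Krahn inequality. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. A covering lemma is left to the Appendix.

\medbreak
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}
\item[1)] $\ba(\xi)=|\xi|^{p-2}\xi$, $\ p'=p/(p-1)$, $\ \kappa=q-p+1$ and $\beta=(N-p)^+/(N-1)$.
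\item[2)] $C^s=C^{d,\alpha}$ if $s=d+\alpha$ with $d$ an integer and $0<\alpha\le1$.
\item[3)] $B_r=B_r(0)$, and $\one_E$ is the characteristic function of $E$. The letter $C$ denotes constants that may change, and $X\simeq Y$ means $Y/C\le X\le CY$.
\end{enumerate}

\section{Preliminaries}\label{s2}

Lower and upper solutions are meant in the weak sense, with bounded non-negative test functions of class $W^{1,p}$ and compact support. We often use that
\begin{equation}\label{mono}
(\ba(\xi)-\ba(\eta))\cdot(\xi-\eta)\simeq(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\qquad
|\ba(\xi)-\ba(\eta)|\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta| .
\end{equation}
The next two theorems concern, in a bounded domain $D$, the equation
\begin{equation}\label{gen}
-\Delta_pu=\mathcal H(x,u,\nabla u),\qquad |\mathcal H(x,t,\xi)|\le C(1+|\xi|^p)\ \text{ for bounded }t,
\end{equation}
with $\mathcal H$ a Carath\'eodory function.

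\begin{theorem}[\cite{BMP}]\label{BMP}
Let $\varphi\in C^2(\overline D)$. Let $\underline u\le\overline u$ in $W^{1,p}(D)\cap L^\infty(D)$ be a lower and an upper solution of \eqref{gen}, with $\underline u\le\varphi\le\overline u$ on $\partial D$. Then \eqref{gen} has a solution $u\in\varphi+W^{1,p}_0(D)$ with $\underline u\le u\le\overline u$.
\end{theorem}

The result in \cite{BMP} is stated for $\varphi=0$ and general Leray--Lions operators. One applies it to $u-\varphi$, with the vector field $\ba(\xi+\nabla\varphi)-\ba(\nabla\varphi)$.

\begin{theorem}\label{reg}
Let $u$ be a bounded solution of \eqref{gen}.
\begin{enumerate}
\item[i)] $u\in C^{1,\alpha}_\loc(D)$ \cite{To}. The same holds up to $C^2$ portions of $\partial D$ carrying $C^2$ data, with bounds depending only on the data and on $\|u\|_\infty$ \cite{Lie}.
\item[ii)] $\ba(\nabla u)\in W^{1,2}_\loc(D)$ \cite[Theorem 2.1]{CM}.
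\end{enumerate}
\end{theorem}

Let $P$ be a polynomial of degree at most $d\ge1$ and $B$ a ball of radius $\rho$. With $C=C(N,d)$ we have
\begin{equation}\label{remez}
\sup_{4B}\big(|P|+\rho|\nabla P|\big)\le C\sup_B|P|,\qquad
\big|\{x\in B:|P(x)|\le t\sup\nolimits_B|P|\}\big|\le Ct^{1/d}|B| \quad\text{if }P\not\equiv0.
\end{equation}
The first inequality is an equivalence of norms and the second is the Remez inequality \cite{BG}. The following lemma is proved in the Appendix.

\begin{lemma}\label{boxes}
Let $(S_t)$ be a semialgebraic family of subsets of a fixed ball of $\R^N$. There is $C$ such that, for every $t$ and every $m\ge1$, the set $S_t$ contains at most $Cm^N$ open sets $S$ which cover it up to measure $C2^{-m}$ and satisfy
\[
\inf_{k\in\R}\int_S(\psi-k)^2\le C\int_S|\nabla\psi|^2\qquad\text{for all }\psi\in C^1(S).
\]
\end{lemma}

\begin{lemma}\label{trunc}
Let $W$ be Lipschitz in a ball $B$ of radius $\rho$, with $\int_{B\cap\{W\in I\}}|\nabla W|^2\le F|I|$ for all intervals $I$. Then
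\[
\int_E|\nabla W|\le CF\rho\,\big(|E|/|B|\big)^{1/(2N+1)}\qquad\text{for all measurable }E\subset B.
\]
\end{lemma}

\begin{proof}
By scaling, let $\rho=F=1$, and let $0$ be a median of $W$. The Sobolev inequality with exponent $2N/(N-1)$, applied to the truncation of $W$ at height $k$, gives $|\{|W|\ge k\}|\le Ck^{-N/(N-1)}$. Hence $|\{|\nabla W|>t\}|\le2kt^{-2}+Ck^{-N/(N-1)}$, which is at most $Ct^{-2N/(2N-1)}$ for $k=t^{(2N-2)/(2N-1)}$. So $\nabla W$ is bounded in $L^{(2N+1)/(2N)}$, and H\"older's inequality concludes.
\end{proof}

We shall also cut functions at their quantiles. Given a finite measure $\nu$, a bounded Borel function $\phi$ and $\eta>0$, there is a non-empty set $Z\subset[\inf\phi,\sup\phi]$ of at most $1+\|\nu\|/\eta$ points such that
\begin{equation}\label{quant}
\nu(\{\phi\in I\})\le\eta\qquad\text{for every component }I\text{ of }\R\setminus Z .
\end{equation}

\section{Local weighted inequalities}\label{s3}

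In this section and the next one, $\theta\in(\beta,1)$ is fixed. The function $u$ is of class $C^1$ near $\overline{B_2}$, $f=-\Delta_pu$ is bounded, and $g=|\nabla u|$. By Theorem \ref{reg}, $V=\ba(\nabla u)$ belongs to $W^{1,2}_\loc$. Therefore $u\in W^{2,2}_\loc(\{g>0\})$, and $f=0$ a.e.\ on $\{g=0\}$.

\begin{lemma}\label{bochner}
Let $\Gamma$ be a continuous piecewise power function on $[0,\infty)$ such that $\Gamma(t)=t^{\theta-1}$ for $t\ge1$, $\ 1\le t\Gamma'(t)/\Gamma(t)\le k$ for $0<t<1$, and $\Gamma(t)=O(t^p)$ as $t\to0$. Then, for every $f_0\in\R$ and every Lipschitz $\phi$ supported in $\overline{B_2}$,
\[
\int\Gamma g^{p-3}|D^2u|^2\phi^2\le Ck^2\int\Gamma\Big[g^{p-1}|\nabla\phi|^2+g^{1-p}\big((f-f_0)^2+f^2\one_{\{g>1\}}\big)\phi^2\Big].
\]
Here $\Gamma=\Gamma(g)$, the integrals are taken over $\{g>0\}$, and $C=C(N,p,\theta)$.
\end{lemma}

\begin{proof}
Let $e=\nabla u/g$ and $X=\Gamma(g)e$. This is a locally Lipschitz function of $V$, so $X\in W^{1,2}_\loc$ and all the integrals are finite. The field $Y=\phi^2X$ has compact support. Hence $\int\tr(DY\,DV)=\int\div Y\div V$ and $\int\div Y=0$, which gives
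\begin{equation}\label{id}
\int\phi^2\tr(DX\,DV)=-\int\phi^2(f-f_0)\div X-2\int\phi\,\nabla\phi\cdot\big[(f-f_0)X+DV\,X\big].
\end{equation}
All the integrands vanish a.e.\ on $\{g=0\}$. At a point of $\{g>0\}$, choose an orthonormal basis with $e_N=e$, and put $b=g\Gamma'/\Gamma$. Then
\[
DX=\Gamma g^{-1}\operatorname{diag}(1,\dots,1,b)\,D^2u,\qquad DV=g^{p-2}\operatorname{diag}(1,\dots,1,p-1)\,D^2u .
\]
At a break point of $\Gamma$ we have $D^2u\,e=\nabla g=0$ a.e., and we may take $b=1$. It follows that $\tr(DX\,DV)=\Gamma g^{p-3}Q$, where
\[
Q=\sum_{i,j<N}u_{ij}^2+(b+p-1)\sum_{i<N}u_{iN}^2+b(p-1)u_{NN}^2 .
\]
If $g\le1$, then $b\ge1$ and $Q\ge|D^2u|^2$. If $g>1$, then $b=\theta-1$, so that $b+p-1>0$ and $b+\frac{p-1}{N-1}>0$. The equation reads $\sum_{i<N}u_{ii}=-(p-1)u_{NN}-g^{2-p}f$, and so, for any $\eta>0$,
\[
\sum_{i,j<N}u_{ij}^2\ge(1-\eta)\frac{(p-1)^2}{N-1}u_{NN}^2-C_\eta g^{4-2p}f^2 .
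\]
Taking $\eta$ small we get $Q\ge C^{-1}|D^2u|^2-Cg^{4-2p}f^2$ on $\{g>1\}$. Finally, $|\div X|\le Ck\Gamma g^{-1}|D^2u|$ and $|DV\,X|\le C\Gamma g^{p-2}|D^2u|$. The lemma follows from \eqref{id} and Young's inequality.
\end{proof}

From now on, assume that $g\le M$ in $B_2$, where $M$ is large, and put
\[
m=(\log M)^2 .
\]
We write $X\lesssim Y$ if $X\le m^CY$. The symbol $\varepsilon_M$ stands for any quantity of the form $M^C2^{-m}$, which is smaller than every negative power of $M$ as $M\to\infty$. For $\phi$ Lipschitz in $B_2$ we set
\[
\cD(\phi)=M^\theta\int_{B_2}g^{p-2}|\nabla\phi|^2+\varepsilon_M\|\phi\|_\infty^2 .
\]
We call $\phi$ \emph{sparse} if $|B_2\cap\{\phi\ne0\}|\le m^{-4N}$.

\begin{lemma}\label{sparse}
There is $\eta_0\in(0,\frac12)$ such that the following holds for $M$ large and $\phi$ sparse.
\begin{enumerate}
\item[i)] If $|f|\le2+g^{p-1}$ in $B_2$, then $\int_{B_1\cap\{g\ge1\}}\phi^2\le C\cD(\phi)$.
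\item[ii)] If $|f-f_0|\le\eta_0|f_0|+g^{p-1}$ in $B_2$ for a constant $f_0$ with $0<|f_0|\le1$, then $g>0$ a.e.\ in $B_2$ and $f_0^2\int_{B_1}g^{2-p}\phi^2\le C\cD(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(2-|x|)^+\}^m$, so that $|\nabla\zeta|\le2m(\zeta+2^{-m})$. Take $\Gamma$ as in Lemma \ref{bochner}, with $k\le m$, and let $\Psi=(\Gamma g^{p-1})^{1/2}$. This is a locally Lipschitz function of $V$, with
\[
\Psi^2\le M^\theta g^{p-2},\qquad|\nabla\Psi|^2\le Ck^2\Gamma g^{p-3}|D^2u|^2 .
\]
Write $\cD=\cD(\phi)$ and
\[
\cX=\int\Psi^2\zeta^2\phi^2,\quad \cB=\int\Gamma g^{p-3}|D^2u|^2\zeta^2\phi^2,\quad
\cR=\int\Gamma g^{1-p}\big((f-f_0)^2+f^2\one_{\{g>1\}}\big)\zeta^2\phi^2 .
\]
We have $\int\Psi^2|\nabla(\zeta\phi)|^2\le C(\cD+m^2\cX)$. So Lemma \ref{bochner} gives
\begin{equation}\label{e1}
\cB\le Ck^2(\cD+m^2\cX+\cR).
\end{equation}
The function $\Psi\zeta\phi\in W^{1,2}_0(B_2)$ vanishes outside a set of measure $m^{-4N}$. By the Faber--Krahn inequality and \eqref{e1},
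\begin{equation}\label{e2}
\cX\le Cm^{-8}(\cD+m^2\cX+k^2\cB)\le Cm^{-4}(\cD+m^2\cX+\cR).
\end{equation}

\textit{i)} Take $f_0=0$, $k=m$ and $\Gamma(t)=t^m$ on $[0,1]$. Where $g\ge\frac12$ we have $|f|\le Cg^{p-1}$. Where $g<\frac12$ we have $\Gamma g^{1-p}f^2\le C2^{-m}$. Hence $\cR\le C(\cX+\cD)$, and \eqref{e2} gives $\cX\le C\cD$. It remains to note that $\Psi\ge1$ on $\{g\ge1\}$.

\textit{ii)} On $\{g=0\}$ we have both $f=0$ and $|f|\ge|f_0|/2$ a.e., so this set is null. Take $k=p$ and $\Gamma(t)=\min\{t,\eta^{1-p}t^p\}$ on $[0,1]$, with $0<\eta<1$, and let $\mathcal Y=f_0^2\int\Gamma g^{1-p}\zeta^2\phi^2$. The assumption on $f$ gives
\[
\cR\le2\eta_0^2\,\mathcal Y+C\cX,\qquad \mathcal Y\le C(\cB+\cX).
\]
For the second inequality we used $f_0^2\le C(f^2+g^{2p-2})$ and $|f|\le Cg^{p-2}|D^2u|$. Together with \eqref{e1}, and for $\eta_0$ small, this yields $\cR+\mathcal Y\le C(\cD+m^2\cX)$. Then \eqref{e2} gives $m^2\cX\le C\cD$, and so $\cX+\mathcal Y\le C\cD$ uniformly in $\eta$. Letting $\eta\to0$ we bound the integral over $\{g\le1\}$. On $\{g>1\}$ we use $g^{2-p}\le\Psi^2$.
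\end{proof}

In case ii) the sparseness can be removed.

\begin{lemma}\label{poinc}
Let $f$ be as in Lemma \ref{sparse} ii), and let $t_0$ be a median in $B_1$ of a Lipschitz function $\phi$. Then $|f_0|\int_{B_1}(\phi-t_0)^2\lesssim\cD(\phi)$.
\end{lemma}

\begin{proof}
Choose $Z$ as in \eqref{quant}, for the Lebesgue measure on $B_2$ and $\eta=m^{-4N}$. It has $n\lesssim1$ points. The function $\psi=\dist(\phi,Z)$ is a sum of at most $n+1$ sparse functions, no two of which are non-zero at the same point. So $f_0^2\int_{B_1}g^{2-p}\psi^2\lesssim\cD(\phi)$, and by the Cauchy--Schwarz inequality
\[
|f_0|\int_{B_1}\psi\,|\nabla\phi|\lesssim\cD(\phi).
\]
Let $\Phi(t)=\int_{t_0}^t\dist(\tau,Z)\,d\tau$. Then $|\nabla\Phi(\phi)|=\psi|\nabla\phi|$, and $0$ is a median of $\Phi(\phi)$. The points of $Z$ cut the interval between $t_0$ and $t$ into at most $n+1$ pieces, so $|\Phi(t)|\ge(t-t_0)^2/(4n+4)$. We conclude by the Poincar\'e inequality in $W^{1,1}(B_1)$.
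\end{proof}

\section{A Faber--Krahn inequality for polynomial sources}\label{s4}

Fix $d\ge1$ and $\alpha,\eps\in(0,1)$. In this section $M$ is large and, for some polynomial $P$ of degree at most $d$,
\begin{equation}\label{hyp}
\|\nabla u\|_{C^\alpha(B_2)}\le M,\qquad|f-P|\le M^{-\eps}+g^{p-1}\quad\text{and}\quad|P|\le M^{p-1}\quad\text{in }B_2 .
\end{equation}
Constants depend only on $N,p,\theta,d,\alpha,\eps$. We put $E=B_1\cap\{g\ge1\}$.

\begin{prop}\label{FK}
There is a measure $\nu$ on $B_2$, with $\nu(B_2)\lesssim1$, such that $\int_E\phi^2\lesssim\cD(\phi)$ for every Lipschitz function $\phi$ with $\nu(\{\phi\ne0\})\le\frac12$.
\end{prop}

\begin{proof}
We apply Section \ref{s3} in small balls $B_{2\rho}(x)$, through $u\mapsto u(x+\rho\,\cdot)/\rho$. This keeps the size of the gradient and multiplies $f$ by $\rho$. After scaling back, the right-hand side $\cD(\phi)$ becomes
\[
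\cD_{x,\rho}(\phi)=\rho^2M^\theta\int_{B_{2\rho}(x)}g^{p-2}|\nabla\phi|^2+\varepsilon_M\rho^N\|\phi\|^2_\infty .
\]
If $\rho\ge M^{-C}$ and the balls $B_{2\rho}(x_j)\subset B_2$ have bounded overlap, then
\begin{equation}\label{sum}
\sum_j\cD_{x_j,\rho}(\phi)\le C\rho^2\cD(\phi).
\end{equation}

\step{1}{The measure.} For $x\in B_1$, let $\rho(x)$ be the largest $\rho\in\{2^{-3},2^{-4},\dots\}$ such that $\rho|P|\le1$ in $B_{4\rho}(x)$. By \eqref{hyp}, $\rho(x)\ge M^{-C}$, so $\rho(x)$ takes at most $C\log M$ values. For each value $\rho$ put
\[
S_\rho=\{y\in B_{3/2}:\ \rho|P(y)|>\tau\ \text{ and }\ \rho|P|\le1\text{ in }B_\rho(y)\},\qquad\tau=m^{-5Nd}.
\]
These sets belong to one semialgebraic family, whose parameters are $\rho$, $\tau$ and the coefficients of $P$. Let $\mathcal S_\rho$ be the collection of subsets of $S_\rho$ given by Lemma \ref{boxes}, and $S'_\rho$ their union. We define
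\[
d\nu=\Big((8m^4)^N+\sum_\rho\sum_{S\in\mathcal S_\rho}\frac{\one_S}{|S|}\Big)dx .
\]
Clearly $\nu(B_2)\lesssim1$. Let $\nu(\{\phi\ne0\})\le\frac12$. Then $|\{\phi\ne0\}|\le(8m^4)^{-N}$, and $\phi$ vanishes on at least half of each $S\in\mathcal S_\rho$.

\step{2}{We have $\int_{S'_\rho}\phi^2\lesssim\cD(\phi)$.} Let $\varrho=\tau\rho/C_1$, with $C_1$ large, and let $y\in S_\rho$. By \eqref{remez}, $|\nabla P|\le C\rho^{-2}$ in $B_\rho(y)$. Since $M^{-\eps}$ is much smaller than $\tau$, we get
\[
|f-P(y)|\le\eta_0|P(y)|+g^{p-1}\quad\text{in }B_{2\varrho}(y).
\]
Thus Lemma \ref{poinc} applies at scale $\varrho$ with $f_0=\varrho P(y)$, which satisfies $\tau^2/C_1\le|f_0|\le1$. It gives
\[
\inf_t\int_{B_\varrho(y)}(\phi-t)^2\lesssim\cD_{y,\varrho}(\phi).
\]
Let $\bar\phi$ be the convolution of $\phi$ with a standard mollifier of radius $\varrho/2$. The integral of $(\bar\phi-\phi)^2+\varrho^2|\nabla\bar\phi|^2$ over $B_{\varrho/2}(y)$ is at most $C$ times the last infimum. We cover $S_\rho$ by such balls, with $\varrho/2$-separated centres, and use \eqref{sum} to obtain
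\[
\int_{S_\rho}\big((\bar\phi-\phi)^2+|\nabla\bar\phi|^2\big)\lesssim\cD(\phi).
\]
By Lemma \ref{boxes}, for each $S\in\mathcal S_\rho$ there is $t$ with $\int_S(\phi-t)^2\lesssim\cD(\phi)$. As $\phi=0$ on half of $S$, we also have $t^2|S|\le2\int_S(\phi-t)^2$. So $\int_S\phi^2\lesssim\cD(\phi)$, and we sum over $S$.

\step{3}{Conclusion.} Fix $\rho$, and cover $\{x:\rho(x)=\rho\}$ by balls $B_\rho(x_j)$ with $\rho$-separated centres in this set. In $B_{2\rho}(x_j)$ we have $\rho|f|\le2+g^{p-1}$, so Lemma \ref{sparse} i) is available at scale $\rho$. If $\rho=\frac18$, then $\phi$ is sparse at this scale and the lemma gives the desired bound on $E\cap B_\rho(x_j)$.

Let $\rho<\frac18$. By maximality, $2\rho\sup_{B_{8\rho}(x_j)}|P|>1$. Moreover, $\rho|P|\le1$ in $B_\rho(y)$ for all $y\in B_{2\rho}(x_j)$. So \eqref{remez} and Lemma \ref{boxes} give
\[
|B_{2\rho}(x_j)\setminus S'_\rho|\le C\tau^{1/d}\rho^N+C2^{-m}\le\tfrac12m^{-4N}\rho^N .
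\]
Define $t_j\ge0$ by $t_j^2=2m^{4N}\rho^{-N}\int_{B_{2\rho}(x_j)\cap S'_\rho}\phi^2$. By Chebyshev's inequality, $(|\phi|-t_j)^+$ is sparse at scale $\rho$ in $B_{2\rho}(x_j)$. Therefore
\[
\int_{E\cap B_\rho(x_j)}\phi^2\le C\cD_{x_j,\rho}(\phi)+C\rho^Nt_j^2\lesssim\cD_{x_j,\rho}(\phi)+\int_{B_{2\rho}(x_j)\cap S'_\rho}\phi^2 .
\]
We sum over $j$ using \eqref{sum} and Step 2, and then over $\rho$.
\end{proof}

\begin{prop}\label{flux}
If $W$ is Lipschitz and satisfies \eqref{T} in $B_2$, then $\int_E|\nabla W|\lesssim M^{\theta/2}F$.
\end{prop}

\begin{proof}
By homogeneity we may take $F=1$. Choose $Z$ as in \eqref{quant}, for $W$, the measure $\nu$ and $\eta=\frac12$. It has $n\lesssim1$ points. Let $\psi=\dist(W,Z)$. By \eqref{T},
\begin{equation}\label{en}
\int_{\{\psi<k\}}g^{p-2}|\nabla W|^2\le2nk\qquad\text{for all }k>0.
\end{equation}
Apply Proposition \ref{FK} to $\min\{\psi,k\}\one_{\{W\in I\}}$, for each component $I$ of $\R\setminus Z$, and add the results. We obtain $k^2|E\cap\{\psi\ge k\}|\lesssim M^\theta k+\varepsilon_Mk^2$. Hence, for any fixed $A$ and $M$ large,
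\begin{equation}\label{distr}
|E\cap\{\psi\ge k\}|\lesssim M^\theta/k\qquad\text{for }1\le k\le M^A .
\end{equation}
For such $k$, \eqref{en}, \eqref{distr} and the Cauchy--Schwarz inequality give $\int_{E\cap\{k\le\psi<2k\}}|\nabla W|\lesssim M^{\theta/2}$. Also $\int_{E\cap\{\psi<1\}}|\nabla W|\lesssim1$ by \eqref{en}. Summing over dyadic $k$, we bound the integral over $E\cap\{\psi<M^A\}$.

By \eqref{hyp}, $E$ is covered by $M^C$ balls of radius $(2M)^{-1/\alpha}$ in which $g\ge\frac12$. So Lemma \ref{trunc} gives $\int_{E'}|\nabla W|\le M^C|E'|^{1/(2N+1)}$ for all $E'\subset E$, with $C$ independent of $A$. We take $E'=E\cap\{\psi\ge M^A\}$ and use \eqref{distr}. For $A$ large the resulting bound is less than $1$.
\end{proof}

\section{Comparison principle and uniqueness}\label{s5}

\begin{lemma}\label{small}
Assume \eqref{A1} and \eqref{S}. Let $D\subset\Omega$ be open, $K\subset D$ compact and $h\in C^s_\loc(D)$, and let $u$ be a bounded solution of
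\begin{equation}\label{red}
-\Delta_pu=H(x,\nabla u)+h(x)\quad\text{in }D.
\end{equation}
For every $\eta>0$ there is $\omega>0$ with the following property. If $W$ is Lipschitz, is supported in $K$, satisfies \eqref{T} and $|\{\nabla W\ne0\}|\le\omega$, then $\int|\nabla u|^{q-1}|\nabla W|\le\eta F$.
\end{lemma}

\begin{proof}
By \eqref{S} we can choose $\theta\in(\beta,1)$ and $\sigma>\frac{p-1}{s+1}$ such that
\[
\gamma:=\kappa-\theta/2-(N-1)\sigma>0 .
\]
Let $g=|\nabla u|$. Near $K$ we have $\|\nabla u\|_{C^\alpha}\le C_0$ for some $C_0\ge1$, and so $|H(x,\nabla u)|\le Cg^{p-1}$. For $\delta>0$ small put $r=\delta^\sigma$ and $M=C_0/\delta$, and cover $K$ by $Cr^{-N}$ balls $B_r(x_0)$ with $x_0\in K$. Consider
\[
\tilde u(y)=\frac{u(x_0+ry)}{r\delta},\qquad\tilde W(y)=W(x_0+ry).
\]
Let $P_0$ be the Taylor polynomial of $h$ at $x_0$, of degree less than $s$, and let $P(y)=r\delta^{1-p}P_0(x_0+ry)$. Then
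\[
|\Delta_p\tilde u+P|\le C\delta^{\sigma(s+1)-(p-1)}+Cr|\nabla\tilde u|^{p-1}\quad\text{in }B_2 .
\]
Hence $\tilde u$ satisfies \eqref{hyp}, for a fixed $\eps>0$ and all small $\delta$. The function $\tilde W$ satisfies \eqref{T} relative to $\tilde u$, with the constant $\delta^{2-p}r^{2-N}F$. By Proposition \ref{flux},
\[
\int_{B_r(x_0)\cap\{g\ge\delta\}}|\nabla W|\le|\log\delta|^C\,\delta^{2-p-\theta/2}\,r\,F .
\]
Summing over the balls we get
\[
\int_{\{\delta\le g<2\delta\}}g^{q-1}|\nabla W|\le|\log\delta|^C\delta^\gamma F .
\]
We add these estimates over dyadic $\delta$ and find $\delta_0>0$, independent of $W$, such that the integral over $\{g<\delta_0\}$ is at most $\eta F/2$. The compact set $K\cap\{g\ge\delta_0\}$ is covered by finitely many balls in which $g\ge\delta_0/2$. By Lemma \ref{trunc}, its contribution is at most $C_{\delta_0}F\omega^{1/(2N+1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
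\step{1}{If $u,v\in C(\overline D)$ solve \eqref{red} and $u=v$ on $\partial D$, then $u\le v$.} Suppose that $T=\max(u-v)>0$. For $T/2<t<T$, the function $W=(u-v-t)^+$ is Lipschitz and supported in the compact set $K=\{u-v\ge T/2\}$. Given an interval $I$, we test the difference of the two equations with $\int_0^W\one_I(\tau)\,d\tau$, which takes values in $[0,|I|]$. The gradients of $u$ and $v$ are bounded on $K$. So \eqref{mono} and \eqref{A1} give
\[
\int_{\{W\in I\}}(|\nabla u|+|\nabla v|)^{p-2}|\nabla W|^2\le F|I|,\qquad F:=C_1\int\big(|\nabla u|^{q-1}+|\nabla v|^{q-1}\big)|\nabla W|,
\]
with $C_1$ independent of $t$. Thus \eqref{T} holds both for $u$ and for $v$. Moreover,
\[
|\{\nabla W\ne0\}|\le|\{t<u-v<T\}|\to0\qquad\text{as }t\to T.
\]
Lemma \ref{small}, with $\eta=1/(4C_1)$, gives $F\le F/2$ for $t$ close to $T$. So $F=0$. Since $|\nabla W|\le|\nabla u|+|\nabla v|$, this forces $\nabla W=0$ and $W\equiv0$, a contradiction.

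\step{2}{The general case.} Let $u,v$ be as in the theorem and suppose that $T=\max(u-v)>0$. Choose a smooth domain $D$, containing a maximum point, such that $u>v$ in $\overline D$ and $u-v<T/2$ on $\partial D$. There is a smooth function $\chi$ with $|v|^{p-2}v\le\chi\le|u|^{p-2}u$ in $\overline D$. As $\lambda c\le0$, the functions $u$ and $v$ are a lower and an upper solution of \eqref{red} with the source $h+\lambda c\chi\in C^s(\overline D)$. This equation is invariant under the addition of constants.

Take a smooth $\varphi$ with $u\le\varphi\le v+T/2$ on $\partial D$. We apply Theorem \ref{BMP} to the ordered pairs $(u,v+T)$ and $(u-T,v+T/2)$. It gives solutions $\tilde u\ge u$ and $\tilde v\le v+T/2$, both equal to $\varphi$ on $\partial D$ and continuous in $\overline D$. Then $\max(\tilde u-\tilde v)\ge T/2$, which contradicts Step 1.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
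Solutions of \eqref{P} belong to $C(\overline\Omega)$ by \cite{LU} (see \cite[Section 3]{DF}). So Theorem \ref{th1} applies, with $H=\mu(x)|\xi|^p$.
\end{proof}

\section{Non-uniqueness below the threshold}\label{s6}

We build a solution $u$ and an upper solution that has the same boundary values but lies below $u$ near one point. We may assume that $0\in\Omega$. By \eqref{S'} we can fix $\gamma$, and then an integer $n_0\ge1$, such that
\[
\frac{s+1}{p-1}<\gamma<\frac{N-1}{\kappa},\qquad n_0(N-1-\gamma\kappa)>1+\gamma\kappa .
\]
Put $R_j=16^{-j}$ and $\eps_j=R_j^{n_0}$ for $j\ge j_0$, and $\cA=\{\frac1{16}<|x|<1\}$. The construction has four parameters: $A$ and $L$ large, $\eta$ small and $j_0$ large. They are chosen in this order, and $C$ does not depend on the last three.

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
\step{1}{A chain of balls and the function $u$.} Let $\eps=\eps_j$. On the positive $x_1$-axis place a row of consecutively tangent balls of radii $\frac1{16},\frac1{32},\dots,\eps$, which starts from the inner side of $\partial B_1$ and goes inwards. Place a second such row starting from the outer side of $\partial B_{1/16}$ and going outwards. The centres of the two balls of radius $\eps$ differ by a vector of $2\eps\mathbb Z^N$. Join them by a path in this lattice whose non-consecutive vertices are never neighbours. The path follows the axis, except in $\{0.4<x_1<0.7,\ |(x_2,\dots,x_N)|<0.2\}$, where it zigzags through $\simeq\eps^{-N}$ vertices. Centre a ball of radius $\eps$ at each vertex.

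Dilate this chain by the factor $(-1)^jR_j$ and insert it between $B_{R_j}$ and $B_{R_{j+1}}$. Doing this for all $j\ge j_0$, we get a sequence of balls $B_{r_i}(x_i)$ that includes the $B_{R_j}$. Consecutive balls are tangent and have comparable radii. Two non-consecutive spheres are at distance at least $C^{-1}\max\{r_i,r_k\}$.

Let $\Sigma_i=\{x:\big||x-x_i|-r_i\big|\le\sigma_0r_i\}$. We fix $\sigma_0$ so small that non-consecutive shells $\Sigma_i$ are separated in the same way, and that $\Sigma_i\cap\Sigma_{i+1}$ lies within $\min\{r_i,r_{i+1}\}/100$ of the point of tangency. Let $\chi$ equal $1$ on $[0,1-\sigma_0]$ and $0$ on $[1+\sigma_0,\infty)$, with $-\chi'(t)$ proportional to $\exp\big(-1/(\sigma_0^2-(t-1)^2)\big)$ in between. Define
\[
u=\sum_i\varsigma_i\,r_i^{1+\gamma}\chi_i,\qquad\chi_i(x)=\chi(|x-x_i|/r_i).
\]
The signs $\varsigma_i=\pm1$ change at external tangencies and stay the same at internal ones. The gradients of two overlapping terms then make an acute angle, so $|\nabla u|\ge r_i^{1+\gamma}|\nabla\chi_i|$ for every $i$. Each derivative of $\chi'$ is bounded by a multiple of $|\chi'|^{1-\delta}$, for every $\delta>0$. By the chain rule, $\ba(\nabla u)$ and $|\nabla u|^p$ are therefore smooth away from the origin, and
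\begin{equation}\label{smooth}
|D^k\ba(\nabla u)|\le C_kr_i^{\gamma(p-1)-k},\qquad\big|D^k|\nabla u|^p\big|\le C_kr_i^{\gamma p-k}\qquad\text{in }\Sigma_i .
\end{equation}

\step{2}{The coefficients.} Fix $j$ and consider $U(x)=R_j^{-1-\gamma}\big(u((-1)^jR_jx)-u(0)\big)$ in $\cA$. We keep the notation $r_i,\Sigma_i,\chi_i$ for the rescaled objects, and set
\[
G=\bigcup_i\Sigma_i,\qquad G_i=\bigcup_{k>i}\Sigma_k,\qquad\|X\|_U^2=\int_\cA|\nabla U|^{p-2}|X|^2,\qquad\cC=\eps^{2N-2+\gamma(p-2)} .
\]
Suppose that the balls $i$ and $i+1$ both have radius $\eps$. Let $\zeta_i$ be a standard cut-off, equal to $1$ within distance $\eps/20$ of their point of tangency and supported within distance $\eps/10$. Let $\Lambda$ be smooth and non-decreasing, with $\Lambda=0$ on $(-\infty,-1]$ and $\Lambda=1$ on $[1,\infty)$. With $\varphi_i=\chi_{i+1}-\chi_i$, define on $G$
\[
\Theta_{i,\eta}=\zeta_i\,\Lambda(\varphi_i/\eta)+(1-\zeta_i)\one_{G_i} .
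\]
This function is Lipschitz with constant $C/(\eta\eps)$, and
\begin{equation}\label{grad}
\nabla\Theta_{i,\eta}=\zeta_i\,\eta^{-1}\Lambda'(\varphi_i/\eta)\nabla\varphi_i+\big(\Lambda(\varphi_i/\eta)-\one_{G_i}\big)\nabla\zeta_i .
\end{equation}
Where $\nabla\zeta_i\ne0$, the two shells do not overlap. So the last term of \eqref{grad} can be non-zero only at points of $\Sigma_i$ where $\chi_i<\eta$ and at points of $\Sigma_{i+1}$ where $\chi_{i+1}<\eta$. At such points $|\nabla U|\le o(1)\eps^\gamma$ as $\eta\to0$.

Let $I_1$ be the set of these indices $i$ in the first half of the lattice path. Let $I_2$ be the set of those in the second half for which $\varsigma_i=-1$. Both sets have $\simeq\eps^{-N}$ elements, and for $i\in I_2$ we have $\nabla U=\eps^{1+\gamma}\nabla\varphi_i$ on the support of $\zeta_i$. Put
\[
\psi_0=1-\frac1{\#I_1}\sum_{I_1}\Theta_{i,1},\qquad\Theta=\frac L{\#I_2}\sum_{I_2}\Theta_{i,\eta},\qquad
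\tilde\mu=\frac{p-1}q\,\frac{L\,\eps^{-1-\gamma}}{\eta\,\#I_2}\sum_{I_2}\zeta_i\,\Lambda'(\varphi_i/\eta).
\]
Extend $\psi_0$ and $\Theta$ from $G$ to $\cA$, keeping their Lipschitz constants and their ranges $[0,1]$ and $[0,L]$. Then $(\psi_0,\Theta)=(1,0)$ on $\partial B_1$ and $(\psi_0,\Theta)=(0,L)$ on $\partial B_{1/16}$. Also $\Theta=0$ wherever $|\nabla U||\nabla\psi_0|\ne0$. Let $Y=\frac q{p-1}\tilde\mu\nabla U-\nabla\Theta$. The $\zeta_i$ have disjoint supports and $p>2$, so \eqref{grad} gives
\begin{equation}\label{err}
\begin{gathered}
\|Y\|_U\le\omega(\eta)L\,\cC^{1/2},\qquad\|\nabla\psi_0\|_U\le C\cC^{1/2},\\
|Y|+|\nabla\psi_0|\le C_{L,\eta}\,\eps^{-1},\qquad|D^k\tilde\mu|\le C_{k,L,\eta}\,\eps^{N-1-\gamma-k},
\end{gathered}
\end{equation}
where $\omega(\eta)\to0$ as $\eta\to0$.

In the original variables, define $\mu$ in the $j$-th annulus by
\[
\mu\big((-1)^jR_jx\big)=R_j^{-1-\gamma\kappa}\,\tilde\mu(x)\,|\nabla U(x)|^{p-q},
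\]
and let $\mu=0$ elsewhere. Let $h=-\Delta_pu-\mu|\nabla u|^q$. In the $j$-th annulus, $0\le\mu\le C_{L,\eta}R_j^{-1-\gamma\kappa}\eps_j^{N-1-\gamma\kappa}$, which tends to $0$. So $\mu$ is continuous, and it is small for $j_0$ large. By \eqref{smooth} and \eqref{err}, $h$ is smooth away from the origin, vanishes outside the shells, and satisfies $|D^kh|\le C_{k,L,\eta}\,r_i^{\gamma(p-1)-1-k}$ in $\Sigma_i$. Since $\gamma(p-1)-1>s$ and the shells are separated, $h\in C^s$. By construction, $u$ solves $-\Delta_pu=\mu|\nabla u|^q+h$.

\step{3}{A second solution in each annulus.} Let $d=\eps^A$. Both $U$ and $U+d$ solve the rescaled equation in $\cA$. By Theorem \ref{BMP} it has a solution $U+z$ with $0\le z\le d$, $z=d$ on $\partial B_1$ and $z=0$ on $\partial B_{1/16}$. We claim that, for suitable $A$, $\eta$ and $j_0$,
\begin{equation}\label{claim}
\partial_rz\ge C^{-1}\cC d\quad\text{on }\partial B_1,\qquad\partial_rz\le Ce^{-L}\cC d\quad\text{on }\partial B_{1/16}.
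\end{equation}
Let $J=\ba(\nabla U+\nabla z)-\ba(\nabla U)$, and let $F_+$ and $F_-$ be the integrals of $J\cdot x/|x|$ over $\partial B_1$ and $\partial B_{1/16}$. In fixed neighbourhoods of these spheres, $\tilde\mu=0$ and $|\nabla U|\simeq1$, and $U+z$ is bounded in $C^{1,\alpha}$ by Theorem \ref{reg}. There, $\div J=0$ is a uniformly elliptic linear equation for $z$ with H\"older coefficients. The boundary Harnack inequality and the Hopf lemma (see \cite{AN}), applied to $d-z$ and to $z$, give $\partial_rz\simeq F_\pm\ge0$ at all points of the two spheres. It thus suffices to estimate $F_\pm$.

Let $\cE=\int_\cA J\cdot\nabla z$. By \eqref{mono},
\[
\cE\simeq\|\nabla z\|_U^2+\|\nabla z\|_p^p,\qquad|J|\le C\big(|\nabla U|^{p-2}|\nabla z|+|\nabla z|^{p-1}\big).
\]
We expand by Taylor's formula where $|\nabla z|\le|\nabla U|/2$, and bound each term by $C\tilde\mu|\nabla z|^p$ elsewhere. This yields
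\[
-\div J=\tilde\mu|\nabla U|^{p-q}\big(|\nabla U+\nabla z|^q-|\nabla U|^q\big)=\tfrac q{p-1}\,\tilde\mu\,\nabla U\cdot J+O(\tilde\mu\,J\cdot\nabla z).
\]
Therefore $\div(e^\Theta J)=e^\Theta\big(-Y\cdot J+O(\tilde\mu\,J\cdot\nabla z)\big)$. Let $\eta_1$ be a small constant, and choose $\eta$ so that $Le^L\omega(\eta)\le\eta_1$. For $j_0$ large, \eqref{err} gives
\[
\cT:=\int_\cA|\div(e^\Theta J)|\le C\eta_1(\cC\cE)^{1/2}+\cN,\qquad\cN:=\eps^{-3-\gamma}\big(\cE^{1/p'}+\cE\big).
\]
Multiplying $\div(e^\Theta J)$ by $z/d$, by $\psi_0$ and by $1$, and integrating, we get
\begin{equation}\label{three}
\cE/d-\cT\le F_+\le C(\cC\cE)^{1/2}+\cN+\cT,\qquad|F_+-e^LF_-|\le\cT .
\end{equation}
Hence $\cE\le Cd(\cC\cE)^{1/2}+3d\cN$. Take $A$ large, depending only on $N,p,\gamma$. Since $p>2$, Young's inequality gives
\[
\cE\le C\cC d^2+C(d\eps^{-3-\gamma})^p\le C\cC d^2 .
\]
Since $2/p'>1$, we then also have $\cN\le\eps\,\cC d$ for $A$ large. Thus $\cT\le C(\eta_1+\eps)\cC d$.

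For a lower bound on $\cE$, extend $z$ by constants outside $\cA$. Let $\Sigma_i'$ be the shell defined as $\Sigma_i$ with $\sigma_0/2$ in place of $\sigma_0$. It is connected, $|\nabla U|\ge r_i^\gamma/C$ on it, and $\Sigma'_i\cap\Sigma'_{i+1}$ contains a ball of radius $r_i/C$. We apply the Poincar\'e inequality along the chain from $B_1$ to $B_{1/16}$:
\[
d\le C\sum_ir_i^{1-N/2}\|\nabla z\|_{L^2(\Sigma'_i)}\le C\Big(\sum_ir_i^{2-N-\gamma(p-2)}\Big)^{1/2}\cE^{1/2}\le C(\cE/\cC)^{1/2}.
\]
So $\cE\simeq\cC d^2$. For $\eta_1$ small, \eqref{three} now gives $F_+\simeq\cC d$ and $F_-\le Ce^{-L}\cC d$. This proves \eqref{claim}.

\step{4}{Conclusion.} Write $z_j,d_j,\cC_j$ for the objects of Step 3. Let $w$ be the continuous function which vanishes outside $B_{R_{j_0}}$ and which, in the $j$-th annulus, differs from $R_j^{1+\gamma}z_j((-1)^jx/R_j)$ by a constant. Then $w(0)\le w\le0$ and $w(0)=-\sum R_j^{1+\gamma}d_j<0$.

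The ratio of $R_j^\gamma\cC_jd_j$ to $R_{j+1}^\gamma\cC_{j+1}d_{j+1}$ does not depend on $j$ or $L$. So, by \eqref{claim}, we can fix $L$ such that on every sphere $\partial B_{R_j}$ the value of $\partial_rw$ from outside is at most its value from inside. The tangential derivatives of $w$ vanish there and $\ba$ is monotone. Hence $u+w$ is an upper solution in $\Omega\setminus\{0\}$. As $\cE\le1$ in each annulus, we have $\int_{B_\rho}|\nabla(u+w)|^p\le C\rho^{N+\gamma p}$, and a cut-off near the origin shows that $u+w$ is an upper solution in $\Omega$.

The function $u+w(0)$ is a lower solution below $u+w$, and it is negative on $\partial\Omega$. Theorem \ref{BMP} gives a solution $\tilde u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ with $\tilde u\le u+w$. It differs from $u$ near the origin.
\end{proof}

\section{The non-coercive case}\label{s7}

\begin{lemma}\label{apriori}
Assume \eqref{A2} and fix $\lambda>0$. There is $C$ such that $t+\|u\|_\infty\le C$ whenever $t\ge0$ and $u$ solves \eqref{P} with $h$ replaced by $h+tc$.
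\end{lemma}

\begin{proof}
The function $u$ is an upper solution of \eqref{P}, and these are uniformly bounded from below by \cite[Lemma 4.1]{DF}. Testing with $|\phi|^p$, where $\phi\in C^\infty_c(\Omega)$, and using Young's inequality, we obtain
\[
\int\big(|\nabla u|^p+c|u|^{p-1}+tc\big)|\phi|^p\le C\int|\nabla\phi|^p .
\]
So $t\le C$. By the Poincar\'e inequality, the mean of $u$ is bounded on a fixed smooth subdomain $\Omega'\Subset\Omega$ in which $c\not\equiv0$. The same estimate bounds the mean oscillation of $u$ on all balls $B$ with $2B\subset\Omega$. Along chains of Whitney balls, it follows that the mean of $u$ on a Whitney ball of radius $r$ is $O(1+|\log r|)$. There are $O(r^{1-N})$ such balls of radius $\simeq r$, so the John--Nirenberg inequality gives $\int_\Omega e^{\delta|u|}\le C$ for some $\delta>0$.

Now let $v=\exp\big(\|\mu\|_\infty u/(p-1)\big)$. It equals $1$ on $\partial\Omega$ and satisfies $-\Delta_pv\le C(1+|u|^{p-1})v^{p-1}$. The coefficient is bounded in every $L^r$ with $r<\infty$. By \cite[Theorem 6.1.2]{PS}, $\|v\|_\infty\le C(1+\|v\|_p)$. Since $\int v^{\delta'}\le C$ for some $\delta'\in(0,p)$, we have $\|v\|_p\le C\|v\|_\infty^{1-\delta'/p}$, and so $v\le C$.
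\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
The map $(-\Delta_p)^{-1}:L^\infty(\Omega)\to C^1_0(\overline\Omega)$ is continuous and compact. So all the problems below are fixed point equations for compact maps of $C^1_0(\overline\Omega)$. By Theorem \ref{reg}, a bound in $L^\infty$ on their solutions gives a bound in this space. For $\lambda>0$, Lemma \ref{apriori} shows that the Leray--Schauder degree of \eqref{P} on large balls is $0$.

For $\lambda=0$, consider
\[
-\Delta_pu+t|u|^{p-2}u=\tau\big(\mu(x)|\nabla u|^p+h(x)\big),
\]
as $(t,\tau)$ moves along the polygon $(0,1)\to(1,1)\to(1,0)\to(0,0)$. Let $u_0$ be a solution of $(P_0)$. On the first side, Theorem \ref{th1} shows that every solution lies between $u_0-\|u_0\|_\infty$ and $u_0+\|u_0\|_\infty$. On the second side it gives $|u|^{p-1}\le\|h\|_\infty$. On the third side $u=0$. Hence the degree of $(P_0)$ on a large ball $\cB$ is $1$, and by compactness the same holds for \eqref{P} when $\lambda>0$ is small. For such $\lambda$, problem \eqref{P} has one solution in $\cB$ and another outside $\overline\cB$.
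\end{proof}

\appendix
\section{Proof of Lemma \ref{boxes}}

We use the decomposition into $L$-regular cells of Kurdyka \cite{K}, in the version with parameters of Kurdyka and Parusi\'nski \cite[Section 1]{KP}. It implies the following. Given a semialgebraic family $(S_t)$ of subsets of a fixed ball, there are finitely many semialgebraic families of cells such that each $S_t$ is, up to a null set, the union of the corresponding open cells. In suitable orthonormal coordinates, fixed for each family, an open cell has the form
\[
\{(x',x_N):x'\in D_t,\ f_t(x')<x_N<g_t(x')\},
\]
where $D_t\subset\R^{N-1}$ is open, $f_t,g_t\in C^1(D_t)$, and $|\nabla f_t|,|\nabla g_t|\le C$ uniformly in $t$.

We claim that $S_t$ is covered, up to measure $C2^{-m}$, by the images of at most $Cm^N$ injective $C^1$ maps $\Phi:(0,1)^N\to S_t$ satisfying
\[
|D\Phi|\le C,\qquad0<\sup|\det D\Phi|\le C\inf|\det D\Phi| .
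\]
For $N=1$ the set $S_t$ is a union of boundedly many points and intervals, and the claim is clear. For $N>1$ it suffices to treat one cell. The sets $D_{t,\delta}=\{x'\in D_t:\delta<g_t-f_t\le2\delta\}$ form a semialgebraic family in $\R^{N-1}$. For each dyadic $\delta\ge2^{-m}$, and each map $\Phi'$ given by induction for $D_{t,\delta}$, put
\[
\Phi(y',y_N)=\big(\Phi'(y'),\,(1-y_N)f_t(\Phi'(y'))+y_N\,g_t(\Phi'(y'))\big).
\]
Then $|D\Phi|\le C$ and $|\det D\Phi|\simeq\delta|\det D\Phi'|$. The part of the cell that is not covered has measure at most $C2^{-m}(1+\sum\delta)\le C2^{-m}$. This proves the claim.

Finally, let $S$ be the image of such a map, and let $k$ be the mean of $\psi\circ\Phi$. By the Poincar\'e inequality in the cube,
\[
\int_S(\psi-k)^2\le C\sup|\det D\Phi|\int_{(0,1)^N}|\nabla\psi|^2\circ\Phi\le C\int_S|\nabla\psi|^2 .\qquad\qed
\]

\end{document}
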